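\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Static and Dynamical Correlations of the Calogero-Sutherland Model:\\
A Current-Density Mapping to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taniguchi, Shastry and Altshuler found that the equal-time current correlators
of the Calogero-Sutherland ground state are proportional to its density
correlators. We show that this is the lowest case of a general law, valid for
every coupling $\lambda>0$, rational or not. Any $n$-point correlator of the
densities of the conserved charges, differentiated any number of times along any
of the commuting flows, is a linear differential operator acting on the static
$n$-point density correlator. The order of this operator does not depend on the
number of particles. We keep all contact terms, and deduce that every frequency
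moment of the dynamical structure factor is a linear transform of the static
one. The fourth moment is obtained explicitly.
\end{abstract}

\maketitle

The levels of a chaotic quantum system repel each other, and on the scale of
their mean spacing they follow the statistics of random matrix theory (RMT), with
Dyson index $\beta=1$, $2$ or $4$~\cite{Mehta}. Their motion under an external
perturbation is universal as well, and is modeled by Dyson's Brownian
motion~\cite{Dyson}. RMT thus poses a static problem, in which all levels are
observed at one value of the parameter, and a parametric one. The two appear to
be of very different difficulty. Each derivative with respect to the Brownian time
brings in one more level, so one expects that an $n$-level parametric correlator
depends on static correlators of all orders.

Both problems are contained in the Calogero-Sutherland model
(CSM)~\cite{CS} of $N$ particles on a ring of length $L$. With $\hbar=1$ and
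mass $1/2$, its Hamiltonian is
\begin{equation}
H=-\sum_j\partial_j^2+\sum_{j<k}\frac{2\lambda(\lambda-1)\phi^2}{\sin^2\phi x_{jk}}-E_0 ,
\end{equation}
where $x_{jk}=x_j-x_k$, $\phi=\pi/L$, and $E_0$ is the ground state energy. We
take any $\lambda>0$ and write
\[
c(x)=\phi\cot\phi x,\qquad k_F=N\phi,\qquad \eps=1-\lambda .
\]
The ground state is $\psi_0=\prod_{j<k}|\sin\phi x_{jk}|^\lambda$. Its square is
the circular ensemble with $\beta=2\lambda$, and the evolution in imaginary time is
Dyson's Brownian motion. We denote by
$g_n(r_1,\dots,r_n)=\langle0|\rho(r_1)\cdots\rho(r_n)|0\rangle$ the static
correlator of the density $\rho(r)=\sum_j\delta(r-x_j)$ at distinct points, and
put $g(r)=g_2(r,0)$.

The dynamical two-point function of the infinite system was first found for
$\lambda=1/2,1,2$ through its equivalence with parametric level
correlations~\cite{Simons,Mucciolo}, and then for rational $\lambda$ from Jack
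polynomials~\cite{Ha}. On the static side, probabilistic formulas valid for all
$\lambda$ have recently been obtained for $g_2$ by Qu and Valk\'o~\cite{QV} and
for every $g_n$ by Assiotis and Najnudel~\cite{AN}. Few direct relations between
the two sides are known. Besides the $f$-sum rule and the third-moment sum
rule~\cite{Puff}, which hold in any fluid, there is the identity of Taniguchi,
Shastry and Altshuler~\cite{TSA} for the current $j(r)$,
\begin{equation}
\langle0|j(r)j(0)|0\rangle=-\frac{2\lambda\phi^2}{\sin^2\phi r}\,g(r),\qquad r\neq0 ,
\label{TSA}
\end{equation}
with its extension to $n$ currents at equal times. It fixes the second time
derivative of the density correlator. We will show that all higher derivatives
are fixed in the same way, for any number of points and for all the conserved
densities.

We write states as $\psi_0F$ with $F$ smooth and symmetric, let operators act on
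$F$, and denote by $\langle F\rangle$ the average with weight $\psi_0^2$. With
$s_{jk}$ the exchange of $x_j$ and $x_k$, the Dunkl momenta are
\begin{equation}
\pi_j=-i\nabla_j,\qquad
\nabla_j=\partial_j+\lambda\sum_{k\ne j}c(x_{jk})(1-s_{jk}).
\end{equation}
On symmetric functions the charges $I_k=\sum_j\pi_j^k$, $k\ge1$, commute, and
$I_2=H$~\cite{Heckman}. For integers $a,b\ge0$ we define
\begin{equation}
\rho_{ab}(r)=\sum_j\pi_j^a\,\delta(r-x_j)\,\pi_j^b,\qquad
W_{ab}(z)=\int_0^L\!dr\,c(z-r)\rho_{ab}(r),
\end{equation}
where $z$ is not real. Thus $\rho_{ab}$ is a density of $I_{a+b}$, with
$\rho=\rho_{00}$ and $j=\rho_{10}+\rho_{01}$. We abbreviate $W_{00}(z)=\sum_jc(z-x_j)$
to $W(z)$.

Let $\Phi_1,\dots,\Phi_{n-1}$ be any products of charges. Let $d$ be the total
number of momenta $\pi$ in the correlator below, each $I_k$ counting as $k$. Our
main result is that, {\em for all $\lambda>0$ and all $N$, as distributions at
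distinct points,}
\begin{equation}
\langle0|\rho_{a_1b_1}(r_1)\,\Phi_1\,\rho_{a_2b_2}(r_2)\cdots\Phi_{n-1}\,
\rho_{a_nb_n}(r_n)|0\rangle={\cal P}\,g_n(r_1,\dots,r_n).
\label{main}
\end{equation}
{\em Here $\cal P$ is a homogeneous polynomial of degree $d$ in the derivatives
$\partial/\partial r_m$ and in $c(r_m-r_{m'})$, $k_F$ and $\phi$. Its coefficients
are polynomials in $\lambda^{\pm1}$ that do not depend on $N$.} The proof gives a
finite algorithm for $\cal P$.

The identities of Ref.~\cite{TSA} are the case $\Phi_m=1$, $a_m+b_m=1$. The choice
$\Phi_m=H^{k_m}$ gives all equal-time derivatives of
$\langle0|\rho(r_1,t_1)\cdots\rho(r_n,t_n)|0\rangle$. Direct evaluation of these
would involve up to $n+\sum k_m$ particles, but only $g_n$ survives. As the order of
$\cal P$ is at most $d$ for every $N$, the infinite system is reached by putting
$\phi=0$ and $c(r)=1/r$ in $\cal P$, and replacing $g_n$ by its limit. An example
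derived below is
\begin{equation}
\langle0|j(r)H^2j(0)|0\rangle=\frac{12\lambda}{r^4}\left[v^2g-\lambda g''
+\frac{20\lambda}{r}g'-\frac{60\eps^2+38\lambda}{r^2}\,g\right],
\label{example}
\end{equation}
where $v=2\lambda k_F$ is the sound velocity.

We will obtain Eq.~(\ref{main}) from a stronger statement, which includes the
contact terms. Let $z_1,\dots,z_n$ be non-real and distinct modulo $L$, and let $R$
be the ring of polynomials in $\lambda^{\pm1}$, $k_F$, $\phi$ and the
$c(z_m-z_{m'})$. {\em Then}
\begin{equation}
\langle0|W_{a_1b_1}(z_1)\Phi_1\cdots\Phi_{n-1}W_{a_nb_n}(z_n)|0\rangle
=\sum_{\ell=0}^{n}\ \sum_{\{m\},\{k\}}C_{\{m\},\{k\}}
\big\langle W^{(k_1)}(z_{m_1})\cdots W^{(k_\ell)}(z_{m_\ell})\big\rangle .
\label{resolvent}
\end{equation}
{\em The sum is finite, and each $C\in R$ is homogeneous of degree
$n+d-\ell-k_1-\dots-k_\ell$. The same $C$ serve for all $N$, and on whichever side
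of the real axis each $z_m$ lies.} The essential point is the bound $\ell\le n$.

Several ingredients of the proof come from earlier work. The Virasoro structure of
the CSM is due to Awata {\em et al.}~\cite{AMOS}. The collective form of $\nabla_j$
is a version of the Lax operator of Nazarov and Sklyanin and of the Dunkl operator
at infinity of Sergeev and Veselov~\cite{NS}. That CSM Hamiltonians can be written
with Virasoro generators and an auxiliary boson is known from
Refs.~\cite{AFLT,EPSS,MO}, and our factorization below is a quantum Miura
transformation~\cite{FL}. The closest results known to us are the chiral trace
relations of $SU(2)$ gauge theory~\cite{FMP,JZ}. They express integrals of motion
inserted in a four-point conformal block through derivatives of the block, and the
two-density case of Eq.~(\ref{main}) is their counterpart in the CSM. We do not use
them. What we add is the closure for CSM correlators with any number of points and
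arbitrary local densities, and the sum rules that follow from it.

To prove Eq.~(\ref{resolvent}), we first set up the algebra. Since
$c'=-c^2-\phi^2$, the Laurent coefficients of $c(z-z_{m'})$ at every $z_m$ lie in
$R$. Let $\cal F$ be the $R$-span of $1$ and the functions $c^{(k)}(z-z_m)$. An
element $f$ is specified by its polar parts at the $z_m$, which are arbitrary, and
by the coefficient $\bar f$ of $1$. Throughout, $\Res$ is the sum of the residues at
$z_1,\dots,z_n$. From $c(\pm i\infty)=\mp i\phi$ we get
\begin{equation}
f(\pm i\infty)=\bar f\mp i\phi\Res f,\qquad
\overline{f_1f_2}=\bar f_1\bar f_2-\phi^2\Res f_1\Res f_2 ,
\label{infinity}
\end{equation}
and $\cal F$ is closed under products by Liouville's theorem.

Let $\cal A$ be the ring of polynomials over $R$ in the symbols $W^{(k)}(z_m)$,
treated as independent. Each element defines a smooth symmetric function of the
$x_j$. Near $z_m$, $W(z)$ stands for its Taylor series. Let $\alpha(z)$ be the
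derivation of $\cal A$ given by
\[
\alpha(z)W^{(k)}(z_m)=-c^{(k+1)}(z_m-z).
\]
Then $\partial_jF=\alpha(x_j)F$ by the chain rule, and $\alpha(z)F$ vanishes at
$z=\pm i\infty$. We introduce the fields
\begin{equation}
J=W+\frac{\alpha}{2\lambda},\qquad
T=\lambda(W^2+k_F^2)+W\alpha+\frac{\alpha^2}{4\lambda}-\eps J' .
\label{JT}
\end{equation}
If $\xi$ is a collection of Laurent series over $R$, one at each $z_m$, then
$J_\xi=\Res\xi J$ and $L_\xi=\Res\xi T$ are operators on $\cal A$.

The function $-c'(z)=z^{-2}+\phi^2/3+\cdots$ is even, so its regular part drops out
of $[J_\xi,J_\eta]$. Hence $J$ is a free boson current at each $z_m$, and the
currents at different points commute. In terms of the usual normal ordering,
$T=\lambda\,{:}J^2{:}-\eps J'+t_0$ with $t_0=\lambda k_F^2-\phi^2/6$. This is the
Feigin-Fuchs construction~\cite{CFT}, and therefore
\begin{equation}
\begin{aligned}
[J_\xi,J_\eta]&=\frac1{2\lambda}\Res\xi'\eta,\qquad
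[L_\xi,J_\eta]=-J_{\xi\eta'}+\frac{\eps}{2\lambda}\Res\xi''\eta,\\
[L_\xi,L_\eta]&=L_\zeta-t_0\Res\zeta+\frac{1-6\eps^2/\lambda}{12}\Res\xi'''\eta,
\qquad \zeta=\xi'\eta-\xi\eta' .
\end{aligned}
\label{comm}
\end{equation}

Two kinds of $L_\xi$ are harmless. If $\xi$ is regular at all $z_m$, then
$L_\xi1=0$, because $T(z)1$ is regular there. If instead $\xi=f\in\cal F$, we
consider $f(z)T(z)F$ for a fixed configuration of the particles. It is periodic,
vanishes at $\pm i\infty$, and has poles only at the $z_m$ and the $x_j$. Its residue
at $x_j$ is
\[
\Big[\lambda f'(x_j)+2\lambda f(x_j)\sum_{k\ne j}c(x_{jk})+f(x_j)\partial_j
+\eps f'(x_j)\Big]F .
\]
As all the residues add up to zero, we obtain the loop equation
\begin{equation}
L_fF=-\psi_0^{-2}\sum_j\partial_j\big[\psi_0^2f(x_j)F\big],\qquad
\langle L_fF\rangle=0 .
\label{loop}
\end{equation}
The integration by parts is valid for every $\lambda>0$.

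Now let ${\cal A}_\ell$ be the $R$-span of all products of operators $L_\xi$ and
$J_\xi$ applied to $1$, with any number of $L$'s but at most $\ell$ $J$'s. {\em Every
element of ${\cal A}_\ell$ is a polynomial of degree at most $\ell$ in the
$W^{(k)}(z_m)$, plus terms $L_fF$ with $f\in\cal F$.} We argue by induction on the
number of $L$'s. If there are none, the claim holds because each $J_\xi$ raises the
degree by at most one. Otherwise, commute one $L_\xi$ to the far left and write
$\xi=f+\eta$, where $f\in\cal F$ and $\eta$ is regular. The term with $L_f$ is of the
allowed form. Commute $L_\eta$ to the far right, where it gives zero. By
Eq.~(\ref{comm}), every commutator produced on the way has fewer $L$'s and no more
$J$'s, which completes the induction. In view of Eq.~(\ref{loop}), it remains to show
that the operator in Eq.~(\ref{resolvent}) maps $1$ into ${\cal A}_n$.

For this we translate $\nabla_j$ into the same language. Let
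$f\in{\cal F}\otimes{\cal A}$, and regard $f(x_j)$ as a function of all the
coordinates. Then $\nabla_jf(x_j)=(Df)(x_j)$, where
\begin{equation}
Df(z)=\eps f'(z)+\alpha(z)f(z)+\lambda\sum_{k=1}^Nc(z-x_k)\,[f(z)-f(x_k)] .
\end{equation}
The term $k=j$ equals $\lambda f'(x_j)$ at $z=x_j$, which accounts for the factor
$\eps$. The function $Df$ has no poles at the $x_k$, and
\[
Df(\pm i\infty)=\mp i\phi\lambda\Big[Nf(\pm i\infty)-\sum_kf(x_k)\Big].
\]
Let $\equiv$ denote equality of the polar parts at all $z_m$. Comparing with
Eq.~(\ref{infinity}), we find
\begin{align}
&Df\equiv(\eps\partial_z+\alpha+\lambda W)f,\qquad
\overline{Df}=-\lambda\phi k_F\Res f,\label{D}\\
&\sum_jf(x_j)=N\bar f-\lambda^{-1}\Res Df .\label{trace}
\end{align}
Equation~(\ref{D}) defines $D$ as an $R$-linear operator on
${\cal F}\otimes{\cal A}$.

Each application of $D$ seems to cost one more $J$. To see that only the first one
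does, take a second copy of $\cal A$, with symbols $Y^{(k)}(z_m)$ and derivation
$\gamma(z)$ in place of $W^{(k)}(z_m)$ and $\alpha(z)$. Let $\hat F$ be the result of
substituting $W+Y$ for $W$ in $F$. Then
\begin{equation}
\alpha(z)\hat F=\gamma(z)\hat F=\widehat{\alpha(z)F}.
\label{hat}
\end{equation}
Let ${\cal B}_\ell$ consist of those $F$ for which $\hat F$, as a polynomial in the
$Y$'s, has all its coefficients in ${\cal A}_\ell$. Clearly $1\in{\cal B}_0$, and
setting $Y=0$ shows that ${\cal B}_\ell\subset{\cal A}_\ell$. We define
\begin{equation}
A_+=\eps\partial_z+\lambda(Y+W)+\gamma,\qquad
A_-=\eps\partial_z+\lambda(Y-W),\qquad K=2\lambda Y+\gamma .
\end{equation}
The field $K$ acts on the second copy only, and $A_++A_-=2\eps\partial_z+K$.
Multiplying out gives
\[
A_-A_+=\eps^2\partial_z^2+\eps K\partial_z+\eps(\lambda Y'+\lambda W'+\gamma')
+\lambda^2(Y^2-W^2)+\lambda(Y-W)\gamma .
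\]
On hatted elements $\alpha$ and $\gamma$ are interchangeable by Eq.~(\ref{hat}).
Comparison with Eq.~(\ref{JT}) then shows that, on such elements,
\begin{align}
A_+&=\eps\partial_z+\tfrac12K+\lambda J,\label{Aplus}\\
A_-A_+&=M:=\eps^2\partial_z^2+\eps K\partial_z+\tfrac12\eps K'
+\lambda^2(Y^2+k_F^2)+\lambda Y\gamma+\tfrac14\gamma^2-\lambda T .\label{Miura}
\end{align}
The operator $M$ involves the first copy only through $T$.

Put $f_k=D^kf$. Equation~(\ref{D}) says that $\hat f_{k+1}\equiv A_+\hat f_k$. The
operator $A_-$ contains neither $\alpha$ nor $\gamma$, so it maps regular series to
regular series. Hence
\[
M\hat f_k\equiv A_-\hat f_{k+1}=(2\eps\partial_z+K)\hat f_{k+1}-A_+\hat f_{k+1}.
\]
We arrive at the three-term recursion
\begin{equation}
\hat f_{k+2}\equiv(2\eps\partial_z+K)\hat f_{k+1}-M\hat f_k,\qquad
\bar f_{k+2}=-\lambda\phi k_F\Res f_{k+1},
\label{recursion}
\end{equation}
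{\em in which $J$ does not appear}. Thus, if $f_k$ and $f_{k+1}$ lie in
${\cal F}\otimes{\cal B}_\ell$, so does $f_{k+2}$.

The first step is treated separately. If $f\in{\cal F}\otimes{\cal B}_\ell$, then
$f_1\in{\cal F}\otimes{\cal B}_{\ell+1}$ by Eq.~(\ref{Aplus}). If $f=F\in{\cal B}_\ell$
does not depend on $z$, then $\hat f_1\equiv\gamma\hat F$, and $f_1$ stays in
${\cal F}\otimes{\cal B}_\ell$. Together with Eq.~(\ref{recursion}) this gives, for
all $k$,
\begin{equation}
D^k({\cal F}\otimes{\cal B}_\ell)\subset{\cal F}\otimes{\cal B}_{\ell+1},\qquad
D^k{\cal B}_\ell\subset{\cal F}\otimes{\cal B}_\ell .
\label{powers}
\end{equation}
With $e(z)=c(z_m-z)$ we have
\[
I_kF=(-i)^k\sum_j(D^kF)(x_j),\qquad
W_{ab}(z_m)F=(-i)^{a+b}\sum_j\big(D^a(e\,D^bF)\big)(x_j).
\]
We evaluate these sums by Eq.~(\ref{trace}). The constant term $\bar f$ that occurs
always carries a factor $\phi$, by Eqs.~(\ref{infinity}) and (\ref{D}) and
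$\bar e=0$, so $N$ enters only through $k_F$. Equation~(\ref{powers}) now yields
\begin{equation}
I_k\,{\cal B}_\ell\subset{\cal B}_\ell,\qquad
W_{ab}(z_m)\,{\cal B}_\ell\subset{\cal B}_{\ell+1}.
\end{equation}
The operator in Eq.~(\ref{resolvent}) therefore maps $1$ into
${\cal B}_n\subset{\cal A}_n$, as required. No step depends on the signs of
${\rm Im}\,z_m$. Finally, assign degree one to $c$, $\phi$, $k_F$, $W$ and
$\partial_z$, which are the inverse lengths of the problem. All our operations
respect this grading, and the left side has degree $n+d$. Keeping the component of
that degree completes the proof of Eq.~(\ref{resolvent}).

To pass to Eq.~(\ref{main}), we use
$\rho_{ab}(r)=(i/2\pi)[W_{ab}(r+i0)-W_{ab}(r-i0)]$ and take this jump in every $z_m$,
with the ${\rm Re}\,z_m$ in disjoint intervals. The limits exist as distributions,
since $\nabla_j$ acts continuously on smooth functions. The coefficients $C$ are
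analytic across the real axis in this region, so a term in which some $z_m$ is not an
argument of $W$ has no jump. Because $\ell\le n$, each surviving term contains every
$z_m$ exactly once, and its jump is $C\,\partial_{r_1}^{k_1}\cdots\partial_{r_n}^{k_n}g_n$
with $C$ of degree $d-\sum k_m$. This proves Eq.~(\ref{main}).

Equation~(\ref{resolvent}) also determines the correlators at unequal times. The
symmetric Laurent polynomials in $e^{2i\phi x_j}$ with exponents below a given bound
form a finite-dimensional space, which $H$ preserves. Each spatial Fourier component
of $\langle0|\rho(r_1,t_1)\cdots\rho(r_n,t_n)|0\rangle$ is thus a finite sum of
exponentials in the times, and its Taylor series converges everywhere. The
coefficients are given by Eq.~(\ref{resolvent}). Hence {\em the $n$-time correlator,
in any operator order, is a linear transform of the static correlators of at most $n$
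densities.}

Let us make this explicit for $n=2$. We set $L=2\pi$ and
$\rho_q=\sum_je^{iqx_j}$, and define the moments of the dynamical structure factor by
\[
\mu_k(q)=\langle0|\rho_{-q}H^k\rho_q|0\rangle,\qquad u_q=\mu_0(q),\qquad q\ge1 .
\]
For ${\rm Im}\,z>0$ we have $c(z)=-i(\frac12+\sum_{a>0}e^{iaz})$. Any polynomial in
$c$ is a constant plus a combination of derivatives of $c$, so its Fourier
coefficients are polynomial in $a$ for $a>0$. Take
${\rm Im}\,z_1>0>{\rm Im}\,z_2$ in Eq.~(\ref{resolvent}). By momentum conservation,
the averages that do not contain both points are constants. Comparing the coefficients
of $e^{iq(z_1-z_2)}$ gives, for every $k$,
\begin{equation}
\mu_k(q)=P_k(q)\,u_q+\sum_{a=1}^{q-1}Q_k(q,a)\,u_{q-a}+R_k(q),
\label{volterra}
\end{equation}
where $P_k$, $Q_k$ and $R_k$ are polynomials in their arguments and in $N$. The whole
spectral line at momentum $q$ is thus fixed by the static structure factor at momenta
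not exceeding $q$.

For low orders it is quickest to use the loop equation in Fourier form. Define
\[
V_a=-i\sum_je^{iax_j}\partial_j,\qquad \sigma_a=\lambda N+\eps a,\qquad
\tau_a=\sigma_a\rho_a+\lambda\sum_{l=1}^{a-1}\rho_l\rho_{a-l},
\]
with $\tau_a=0$ for $a\le0$. Then $V_a\rho_b=b\rho_{a+b}$. For $a>0$, integration by
parts shows that $G_a=V_a+\tau_a$ is the adjoint of $V_{-a}$, so that
$\langle\tau_aF\rangle=-\langle V_aF\rangle$ and
$\langle\tau_a^*F\rangle=\langle V_{-a}F\rangle$. On polynomials in
$\rho_1,\rho_2,\dots$ we have $H=\sum_aaG_a\,\partial/\partial\rho_a$. From here on,
$a$ and $a'$ run over $1,\dots,q-1$, and $b=q-a$, $b'=q-a'$. Then
\begin{equation}
H\rho_q=q\tau_q,\qquad H\tau_q=q\sigma_q\tau_q+2\lambda X,\qquad X=\sum_aaG_a\rho_b .
\end{equation}
In a sum of $\rho_l\rho_{p-l}$ over $0<l<p$, a weight linear in $l$ can be replaced by
its value at $l=p/2$, and the sum is then proportional to $\tau_p-\sigma_p\rho_p$. This
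symmetrization gives, for $a,p\ge1$ and $h=\min(a,p)$,
\begin{equation}
V_{-a}\tau_p=h\sigma_h\rho_{p-a}+(a+p)\tau_{p-a}
+2\lambda\sum_{l=1}^{h-1}l\,\rho_{l-a}\rho_{p-l}.
\label{Vtau}
\end{equation}
Using it, and symmetrizing once more in the second line, we find
\begin{align}
t_q:=\langle|\tau_q|^2\rangle&=q\sigma_qN+2\lambda\sum_aa\,u_b,\label{tq}\\
\langle X^*\tau_q\rangle&=\sum_a\big[a^2\sigma_au_b+a(q+a)(2bN-\sigma_bu_b)\big].
\end{align}
These determine $\mu_2=q^2t_q$ and
$\mu_3=q^2(q\sigma_qt_q+2\lambda\langle X^*\tau_q\rangle)$.

The fourth moment is
$\mu_4=2q\sigma_q\mu_3-q^2\sigma_q^2\mu_2+4\lambda^2q^2\langle|X|^2\rangle$, where
\[
\langle|X|^2\rangle=\sum_{a,a'}aa'\big\langle\rho_{-b}\,
[\,b'q\rho_b+b'\tau_{a'}\rho_{b'-a}+\rho_{b'}V_{-a}\tau_{a'}]\big\rangle .
\]
With $u_0=N^2$ and $u_{-p}=u_p$, this equals
\begin{align}
\langle|X|^2\rangle={}&\sum_{a,a'}aa'b'\big[(q+a-b')u_b+b\,u_{b'-a}\big]
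+\sum_{a<a'}aa'(a+a')(b\,u_{b'}-b'u_b)\nonumber\\
&+\sum_a\Big[a^3\sigma_aNu_b+\frac{a^2\sigma_a(q+a)}{\lambda}(bN-\sigma_bu_b)
+\frac{a(q+a)^2}{2\lambda}(t_b-2b\sigma_bN+\sigma_b^2u_b)\Big].
\end{align}
The first sum comes from the first two terms in the bracket, and the second from the
$\tau$ term of Eq.~(\ref{Vtau}). In the last sum, the first two terms come from the
$\rho$ term of Eq.~(\ref{Vtau}), for $a=a'$ and $a\ne a'$ respectively. The third comes
from the quadratic term, symmetrized in both $a$ and $a'$. Inserting Eq.~(\ref{tq})
leaves only sums of powers of integers, and the results are
\begin{align}
\mu_2/q^2&=q\sigma_qN+2\lambda\sum_aa\,u_{q-a},\label{mu2}\\
\mu_3/q^2&=q^2N\big[\sigma_q^2+\lambda(q^2-1)\big]+4\lambda\eps\sum_aa^3u_{q-a},\label{mu3}\\
\mu_4/q^2&=q^3N\sigma_q\big[\sigma_q^2+2\lambda(q^2-1)\big]
-\lambda Nq(q^2-1)\Big[\frac{\lambda N(3q^2-2)}{30}+\frac{\eps q}{2}\Big]
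+2\lambda\sum_aB(q,a)\,u_{q-a},\label{mu4}
\end{align}
where
\[
B(q,a)=\lambda^2N^2a^3+3\eps^2a^5+\lambda\Big[q^2(a^3-a)+q(3a^4+a^2)
-\frac{21}{10}a^5-\frac{11}{6}a^3-\frac{a}{15}\Big].
\]
Equation~(\ref{mu2}) is Eq.~(\ref{TSA}) with its contact term, and Eq.~(\ref{mu3}) is a
form of the third-moment sum rule. Equation~(\ref{mu4}) is the first relation beyond
these. As a check, the state $\rho_2|0\rangle$ contains only the energies $2\sigma_1+2$
and $2\sigma_1-2\lambda$. With $u_1=N/\sigma_1$ and $\mu_1=q^2N$,
Eqs.~(\ref{mu2})--(\ref{mu4}) satisfy the resulting recursion in $k$ for all $\lambda$
and $N$.

In the infinite system $u_q/N$ becomes the static structure factor $S(q)$, the sums
become integrals, and Eq.~(\ref{mu4}) reads
\begin{align}
\int\! d\omega\,\omega^4S(q,\omega)={}&q^5\Big[(v+\eps q)^3+2\lambda q^2(v+\eps q)
-\frac{\lambda vq^2}{10}\Big]\nonumber\\
&+2\lambda q^2\!\int_0^q\!dp\,p^3\Big[v^2+3\eps^2p^2
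+\lambda\Big(q^2+3qp-\frac{21}{10}p^2\Big)\Big]S(q-p).
\end{align}

To return to real space, note that by continuity $\mu_{k+2}(q)/q^2$ is the Fourier
coefficient of $(2\pi)^2\langle0|j(r)H^kj(0)|0\rangle$ at $\pm q$, while the
coefficient at $q=0$ vanishes. In the terms outside the sums in
Eqs.~(\ref{mu2})--(\ref{mu4}), the part even in $q$ is a contact term. The odd part is
one half of the missing summand $a=q$, and supplies the mean value of $g$. For $r\neq0$
we may therefore replace $u$ by $g(r)$, $a^k$ by $(-i\partial_r)^k\,ic(r)$, and $q$ by
$-i\partial_r$ acting on the product. For $\phi\to0$ we have $a^k\to k!\,(i/r)^{k+1}$,
which gives Eq.~(\ref{example}) and the other entries of Table~\ref{table}. At
$\lambda=1$, where $g\propto1-(\sin k_Fr/k_Fr)^2$, the bracket in Eq.~(\ref{example}) is
$O(r^4)$, so the result is regular at $r=0$ as it must be for free fermions.

In conclusion, the current-density mapping of the Calogero-Sutherland model extends to
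all time derivatives, all commuting flows and all the densities $\rho_{ab}$, for any
number of points and any $\lambda>0$. In the language of RMT, the $n$-level correlations
of the stationary Brownian motion are linear transforms of the static correlations of at
most $n$ levels, for every $\beta$. The mechanism is the recursion (\ref{recursion}),
which allows the loop equations to remove every additional particle that the dynamics
brings in. Our results concern the ground state. They give the finite-time transform as
a convergent series for each $N$, and we have not summed this series in closed form.

\begin{table}[htbp]
\[
\begin{array}{cll}
k&\quad\langle0|j(r)H^kj(0)|0\rangle&\quad\mbox{Origin}\\ \hline\hline
0&\quad-2\lambda\,g/r^2&\quad\mbox{Ref.~\cite{TSA}}\\
1&\quad24\lambda(1-\lambda)\,g/r^4&\quad\mbox{third moment~\cite{Puff}}\\
2&\quad12\lambda r^{-4}\big[v^2g-\lambda g''+20\lambda g'/r-(60\eps^2+38\lambda)g/r^2\big]
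&\quad\mbox{Eq.~(\ref{example})}\\
\mbox{any}&\quad{\cal P}g,\ \mbox{with $\cal P$ of degree $2k+2$}&\quad\mbox{Eq.~(\ref{main})}\\
\hline\hline
\end{array}
\]
\caption{The two-point current-density mapping in the infinite system, for $r\ne0$.}
\label{table}
\end{table}

\end{document}
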